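\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{{\mathbb S^2}}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\gd}{{\rm g}}
\newcommand{\bd}{{\rm b}}

\begin{document}
\title[Stochastic NSE on a thin spherical domain with large noise]{Stochastic Navier--Stokes equations on a thin spherical domain: optimal rates and the admissible size of the noise}
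\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier--Stokes equations with additive noise in a spherical shell of thickness $\eps$ are compared with the equations on the sphere driven by the same Wiener process. The radial averages are shown to converge even when the radially fluctuating part of the noise has size $o(\eps^{-1}|\log\eps|^{-1/2})$, and optimal rates are obtained. For convergence uniform in time this threshold is exact. At size $\eps^{-1}$ a Reynolds stress appears in the limit equation.
\end{abstract}
\maketitle

\section{Introduction}

The analysis of the Navier--Stokes equations (NSE) on thin domains goes back to Raugel and Sell \cite{RS}, who split the velocity into its average across the domain and a strongly damped fluctuation; see also Iftimie \cite{If}. For spherical shells, Temam and Ziane \cite{TZ} proved that the radial averages of strong solutions converge to a solution of the NSE on the sphere. Under Navier slip conditions, Miura obtained deterministic difference estimates of the order of the thickness, first for strong solutions \cite{M20} and then for Leray--Hopf solutions \cite{M25}.

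Random forcing in a flat thin domain was treated by Chueshov and Kuksin \cite{CK1,CK2}, with emphasis on stationary measures, and by Brze\'zniak, Dhariwal and Le Gia \cite{BDL2}. The work closest to ours is \cite{BDL}. It shows that the radial averages of martingale solutions in a spherical shell converge to a martingale solution on the sphere, along a subsequence and on a new probability space. There the noise is finite dimensional and bounded in the $L^2$ norm normalised by the thickness, and no rate is given.

The objective of this article is to find how large the noise may be and how fast the convergence is. In $Q_\eps=\{{\bf y}\in\mathbb R^3:1<|{\bf y}|<1+\eps\}$ we consider
\begin{equation}\label{shell}
\begin{aligned}
du+[-\nu\Delta u+(u\cdot\nabla)u+\nabla p]\,dt=f\,dt+G\,dW,\quad \dv u&=0&&\text{in }Q_\eps\times(0,T),\\
u\cdot\vec n=0,\quad \curl u\times\vec n&=0&&\text{on }\partial Q_\eps\times(0,T),
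\end{aligned}
\end{equation}
with $u(0)=u_0$. The data depend on $\eps$. Let $Mu$ be the radial average and $Nu$ the fluctuation. Let $v$ solve the stochastic NSE on $\bS$ with data $(Mu_0,Mf,MG)$ and the same $W$. With normalised norms, put
\[
L=\log(1/\eps),\qquad \eta=\eps^2L\,\operatorname*{ess\,sup}_t|NG(t)|^2 .
\]

The main result is Theorem~\ref{main}. Suppose that $u_0$, $f$ and $MG$ are bounded in the energy norms and that $\eta$ is small. Then, with probability close to one,
\begin{align*}
\|Mu-v\|_{L^2_tL^2_x}&\lesssim\eps+\eta/\sqrt L,& \|Nu\|_{L^2_tL^2_x}&\lesssim\eps+\sqrt{\eta/L},\\
\|Mu-v\|_{L^\infty_tL^2_x}&\lesssim\eps+\eta+d^2,& \|Nu\|_{L^\infty_tL^2_x}&\lesssim\eps+\sqrt\eta+d,
\end{align*}
where $d$ is the size of $(Nu_0,Nf)$. In the unnormalised norm of $L^2(Q_\eps)$, the noise in \cite{BDL} is $O(\eps^{1/2})$, whereas its fluctuating part may now be $o((\eps L)^{-1/2})$. Corollary~\ref{cor} gives convergence of the whole family on the original probability spaces, and contains the theorem of \cite{BDL}.

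The dependence on $\eta$ in all four estimates is optimal, and so is the term $\eps$ in the estimates of the average (Theorem~\ref{sharp}). In particular, $\eta\to0$ is exactly the condition for convergence uniform in time. Dimensional analysis suggests the weaker condition $\eps|NG|\to0$. At $|NG|\sim\eps^{-1}$ the limit equation does acquire a new force (Theorem~\ref{crit}). However, $\eps|NG|\to0$ is not sufficient even for convergence in $L^2_tL^2_x$ (Theorem~\ref{false}). We do not determine the exact threshold for this weaker norm, and for unbounded noise our convergence is in probability only.

The total energy is of no use in this regime, since the noise injects an energy of order $\eta\eps^{-2}L^{-1}$. We work instead on time windows of length $\eps^2L$, in each of which it injects at most $\eta$. The Reynolds stress of the fluctuation is split into a part that is small in every window and a part supported in few windows. The first drives a small two-dimensional flow, and the second is paid for by the initial energy and the force. Separating a small critical part from a finite energy part is an idea of Calder\'on \cite{Ca}, and Lemma~\ref{mult} is a parabolic variant of the Brezis--Gallouet inequality \cite{BG}. The drift generated by a fast Ornstein--Uhlenbeck velocity is familiar from two-scale models; see Debussche and Pappalettera \cite{DP}.

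The paper is organised as follows. Section~\ref{s2} fixes the functional setting and Section~\ref{s3} treats the averaging operators. Section~\ref{s4} contains deterministic estimates on the sphere. The main theorem is stated and proved in Section~\ref{s5}, and its optimality is the subject of Section~\ref{s6}.

\section{Preliminaries}\label{s2}

We fix $\nu,T>0$ and take $0<\eps<1/3$. We put $\ell=\eps^2L$ and $\kappa=(1+\eps)^{-1}$. Unless stated otherwise, the positive constants $C,c$ depend only on $\nu$ and $T$.

\subsection{Functional setting on the shell}
Points of $Q_\eps$ are written $rx$ with $x\in\bS$, and $\fint$ is the mean over $r\in(1,1+\eps)$. For a vector field $u$ we set $\wt u(r,x)=r\,u(rx)=\wt u_\tau+\wt u_rx$, where $\wt u_\tau$ is tangent to $\bS$. Let
\[
H_\eps=\{u\in L^2(Q_\eps)^3:\dv u=0,\ u\cdot\vec n=0\},\qquad V_\eps=H_\eps\cap H^1(Q_\eps)^3 .
\]
All integrals over the shell are normalised:
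\[
(u,w)=\frac1\eps\int_{Q_\eps}u\cdot w=\fint\!\int_\bS\wt u\cdot\wt w,\quad a_\eps(u,w)=(\curl u,\curl w),\quad b_\eps(u,w,z)=((u\cdot\nabla)w,z).
\]
We write $|u|^2=(u,u)$ and $\|u\|^2=a_\eps(u,u)$. The duality of $V_\eps'$ and $V_\eps$ extends $(\cdot,\cdot)$. For operators, $|\cdot|$ is the Hilbert--Schmidt norm.

\subsection{Functional setting on the sphere}
Let $H$ be the space of divergence free tangent fields in $L^2(\bS)$, with norm $|\cdot|$. Let $V=H\cap H^1$, with norm $\|\phi\|=|\curl'\phi|$. The surface gradient $\nabla'$ acts on Cartesian components, and $\nabla^\perp=x\times\nabla'$. For tangent fields $a,a'$ and $\phi\in V$ put
\[
\la Aa,\phi\ra=(\curl'a,\curl'\phi),\qquad \la B(a,a'),\phi\ra=\int_\bS(a\cdot\nabla')a'\cdot\phi,\qquad B(a)=B(a,a).
\]
The Stokes operator $A$ on $H$ has eigenvalues $l(l+1)$, $l\ge1$. The Cartesian components of the corresponding eigenfields are spherical harmonics of degree $l$. Hence $|\phi|\le\|\phi\|=|\nabla'\phi|$ and $|\phi|_{H^2}\le C|A\phi|$. We use Ladyzhenskaya's inequality $|a|_{L^4}^2\le C|a||a|_{H^1}$ without comment.

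Let $\lambda_*$ be the least power of two with $\lambda_*\ge1/\eps$. For $\lambda=1,2,4,\dots,\lambda_*/2$, let $P_\lambda$ be the spectral projection of $A^{1/2}$ on $[\lambda,2\lambda)$. Let $P_{\lambda_*}$ be the projection on $[\lambda_*,\infty)$. There are at most $CL$ blocks, and Bernstein's inequality reads
\begin{equation}\label{bern}
|P_\lambda\phi|_{L^\infty}\le C\lambda|P_\lambda\phi|,\qquad |P_\lambda\phi|_{W^{1,\infty}}\le C\lambda^2|P_\lambda\phi|,\qquad\lambda<\lambda_* .
\end{equation}
For time dependent fields, on the sphere or on the shell, we put
\[
X_t(a)^2=\sup_{s\le t}|a(s)|^2+\int_0^t\|a\|^2,\quad X=X_T,\quad \|a\|_{L^2H}^2=\int_0^T|a|^2,\quad\|a\|_{L^\infty H}=\sup_{t\le T}|a(t)| .
\]

\section{Averaging operators and their properties}\label{s3}

As in \cite{TZ,BDL}, define
\[
Mu=\fint\wt u_\tau,\qquad (R\phi)(rx)=\phi(x)/r,\qquad N={\rm Id}-RM .
\]
Incompressibility reads $\partial_r(r\wt u_r)+\dv'\wt u_\tau=0$. Thus $R:H\to H_\eps$ is an isometry with adjoint $M$, and $N$ is an orthogonal projection. For $f\in V_\eps'$ we set $\la Mf,\phi\ra=\la f,R\phi\ra$ and $\la Nf,w\ra=\la f,Nw\ra$.

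\begin{lemma}\label{basic}
For $u\in V_\eps$,
\begin{equation}\label{curl}
\|u\|^2=\fint\!\int_\bS\big(|\partial_r\wt u|^2+r^{-2}|\nabla'\wt u|^2\big).
\end{equation}
Moreover,
\begin{equation}\label{poin}
|Nu|\le\frac\eps\pi\|u\|,\qquad |u|+|\nabla u|+\|Mu\|+\|Nu\|\le C\|u\|,\qquad\fint|\wt u|^2_{L^4(\bS)}\le C|u|\|u\| .
\end{equation}
\end{lemma}

\begin{proof}
Pointwise, $|\nabla u|^2-|\curl u|^2=\dv((u\cdot\nabla)u)$. On both boundary spheres $(u\cdot\nabla)u\cdot x=-|u|^2/r$. Therefore
\[
\int_{Q_\eps}|\curl u|^2=\int_{Q_\eps}|\nabla u|^2+\int_1^{1+\eps}\!\!\int_\bS\partial_r(r|u|^2).
\]
Since $r^2|\partial_ru|^2+\partial_r(r|u|^2)=|\partial_r\wt u|^2$, this is \eqref{curl}.

The tangential part of $\wt{Nu}$ has zero mean in $r$, and its normal part vanishes at both ends. The one-dimensional Poincar\'e inequalities give the first bound. The second follows from \eqref{curl} and
\begin{equation}\label{radcurl}
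(\curl u)\cdot x=r^{-2}\curl'\wt u_\tau,\qquad \curl R\phi=r^{-2}(\curl'\phi)\,x .
\end{equation}
The third is Ladyzhenskaya's inequality on each sphere, averaged in $r$.
\end{proof}

For $\beta\in NV_\eps$ and $a,\phi\in V$ define
\[
g=g_\beta=\fint r^{-2}\wt\beta_\tau,\qquad D(a,g)=B(a,g)+B(g,a),\qquad\la S(\beta),\phi\ra=-b_\eps(\beta,R\phi,\beta).
\]
The term $S(\beta)$ is the force exerted by the Reynolds stress. The field $g$ accounts for the curvature.

\begin{lemma}\label{split}
Let $u=R\alpha+\beta\in V_\eps$, where $\alpha=Mu$. For $a,\phi\in V$,
\begin{equation}\label{dec}
a_\eps(u,R\phi)=\la\kappa A\alpha+Ag,\phi\ra,\qquad b_\eps(u,u,R\phi)=\la\kappa B(\alpha)+D(\alpha,g)+S(\beta),\phi\ra ,
\end{equation}
and
\begin{gather}
|g|\le C\eps|\beta|,\qquad|g|_{H^1}\le C\eps\|\beta\|,\label{gb}\\
|\la S(\beta),\phi\ra|\le C\min\big\{|\beta|^2|\phi|_{W^{1,\infty}},\ |\beta|\|\beta\|\|\phi\|\big\},\label{Sb}\\
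|\la D(a,g),\phi\ra|\le C\min\big\{|a||\beta||\phi|_{W^{1,\infty}},\ |a|_{L^4}(|\beta|\|\beta\|)^{1/2}\|\phi\|\big\},\label{D1}\\
|\la D(a,g),\phi\ra|\le C|g|_{L^4}\big(|a|_{L^4}\|\phi\|+\|a\||\phi|_{L^4}\big),\qquad|\la D(a,g),a\ra|\le C\eps|a|\|a\|\|\beta\| .\label{D2}
\end{gather}
\end{lemma}

\begin{proof}
The first identity follows from \eqref{radcurl} and $\fint r^{-2}=\kappa$. As $\fint\wt\beta_\tau=0$, we have $g=\fint(r^{-2}-\kappa)\wt\beta_\tau$, which gives \eqref{gb}. Differentiating $R\phi$ gives
\begin{equation}\label{bR}
b_\eps(u,R\phi,w)=\fint r^{-2}\int_\bS\big[(\wt u_\tau\cdot\nabla')\phi-\wt u_r\phi\big]\cdot\wt w .
\end{equation}
Together with \eqref{poin}, this proves \eqref{Sb}.

Incompressibility and an integration by parts in $r$ give $\dv'g=-2\fint r^{-2}\wt\beta_r$. In particular $|\dv'g|\le C|\beta|$. Since $(\alpha\cdot\nabla')\phi\cdot x=-\alpha\cdot\phi$, the mixed terms of $b_\eps(u,R\phi,u)=-b_\eps(u,u,R\phi)$ add up to
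\[
\int_\bS\big[(\alpha\cdot\nabla')\phi\cdot g+(g\cdot\nabla')\phi\cdot\alpha+(\dv'g)\,\alpha\cdot\phi\big]=-\la D(\alpha,g),\phi\ra .
\]
This proves \eqref{dec}. With $a$ in place of $\alpha$, it also proves \eqref{D1}. The first bound in \eqref{D2} follows by integrating $B(a,g)$ by parts. For the second use $\la B(g,a),a\ra=-\frac12\int(\dv'g)|a|^2$ and \eqref{gb}.
\end{proof}

\section{Deterministic estimates on the sphere}\label{s4}

The \emph{windows} are the intervals $I_n=[n\ell,(n+1)\ell]\cap[0,T]$. For a function $h\ge0$ on $[0,T]$, extended by zero, let $[h]=\sup_t\int_t^{t+\ell}h$. For fields on the sphere or on the shell, and for $F\in V'$, put
\[
\|a\|_*=\|a\|_{L^\infty H}+\big[\|a\|^2+\eps^{-2}|a|^2\big]^{1/2},\qquad |F|_*=\max_{\lambda<\lambda_*}\lambda^{-2}|P_\lambda F| .
\]
Since there are at most $C/\ell$ windows,
\begin{equation}\label{L2star}
\|a\|_{L^2H}\le CL^{-1/2}\|a\|_* .
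\end{equation}

\begin{lemma}\label{stokes}
If $F\in L^2(0,T;V')$, $Y'+\kappa\nu AY=F$ and $Y(0)=0$, then
\[
\|Y\|_*\le C\big[|F|_{V'}^2\big]^{1/2}+C\eps^{-2}\big[|F|_*\big].
\]
\end{lemma}

\begin{proof}
The top block is damped at a rate at least $c\eps^{-2}\ge c/\ell$. The energy estimate therefore gives $\|P_{\lambda_*}Y\|_*^2\le C[|F|^2_{V'}]$.

Let $m=[|F|_*]$. For $\lambda<\lambda_*$ we have $|P_\lambda Y(t)|\le\lambda^2\int_0^te^{-\kappa\nu\lambda^2(t-s)}|F|_*\,ds$. Hence
\[
\sup_t|P_\lambda Y|\le Cm(\lambda^2+\ell^{-1}),\qquad[|P_\lambda Y|]\le Cm,\qquad [|P_\lambda Y|^2]\le Cm^2(\lambda^2+\ell^{-1}).
\]
Sum over $\lambda$, using orthogonality, $\|P_\lambda Y\|\le C\eps^{-1}|P_\lambda Y|$, and
\begin{equation}\label{sum}
\sum_{\lambda<\lambda_*}(\lambda^2+\ell^{-1})\le C\eps^{-2}+CL/\ell\le C\eps^{-2}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{Ylem}
Let $\beta$ take values in $NV_\eps$, with $\|\beta\|_*\le C\sqrt\theta$. If $\theta+\eps$ is small enough, the problem
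\begin{equation}\label{Yeq}
Y'+\kappa\nu AY+\kappa B(Y)+D(Y,g_\beta)+\nu Ag_\beta+S(\beta)=0,\qquad Y(0)=0,
\end{equation}
has a solution with $Y'\in L^2(0,T;V')$ and $\|Y\|_*\le C(\theta+\eps)$.
\end{lemma}

\begin{proof}
By \eqref{bern}, a bound $|\la F,\phi\ra|\le h|\phi|_{W^{1,\infty}}$ implies $|F|_*\le Ch$. By \eqref{Sb} and \eqref{D1}, the right side in Lemma~\ref{stokes} is thus at most
\[
C\|Y_1\|_*\|Y_2\|_*\ \text{ for }B(Y_1,Y_2),\qquad C\sqrt\theta\,\|Y\|_*\ \text{ for }D(Y,g_\beta),\qquad C\theta\ \text{ for }S(\beta).
\]
By \eqref{gb}, $|Ag_\beta|_{V'}\le C\eps\|\beta\|$ and $|Ag_\beta|_*\le C\eps|\beta|$. This term contributes at most $C\eps\sqrt{L\theta}\le C(\theta+\eps)$. The contraction principle applies in a ball of radius $C(\theta+\eps)$.
\end{proof}

The next lemma estimates a product with $Y$ without logarithmic loss. Put $w_\lambda=\min(1,\lambda^2\ell)$ and
\[
Z_t(p)^2=\sum_{\lambda}\sum_n w_\lambda\sup_{I_n\cap[0,t]}|P_\lambda p|^2 .
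\]

\begin{lemma}\label{mult}
For $p\in C([0,t];H)\cap L^2(0,t;V)$,
\begin{gather}
\int_0^t|p\otimes Y|_{L^2}^2\le C\|Y\|_*^2\big(Z_t(p)^2+X_t(p)^2\big),\label{m1}\\
Z_t(p)^2\le CX_t(p)^2+C\sum_\lambda\sum_nw_\lambda\operatorname*{osc}_{I_n\cap[0,t]}|P_\lambda p|^2 .\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $p_1=P_{\lambda_*}p$ and $p_0=p-p_1$. All windows are cut at $t$. By \eqref{bern}, the Cauchy--Schwarz inequality and \eqref{sum},
\[
\eps^2\sup_{I_n}|p_0|_{L^\infty}^2\le C\sum_\lambda w_\lambda\sup_{I_n}|P_\lambda p|^2 .
\]
Since $\int_{I_n}|Y|^2\le\eps^2\|Y\|_*^2$, this handles $p_0$. Ladyzhenskaya's inequality gives
\[
\int_{I_n}|p_1\otimes Y|_{L^2}^2\le C\|Y\|_*^2\sup_{I_n}|p_1|\Big(\int_{I_n}\|p\|^2\Big)^{1/2}.
\]
Summing over $n$ and using $w_{\lambda_*}=1$ proves \eqref{m1}.

For $n\ge1$, the supremum of $|P_\lambda p|^2$ on $I_n$ is at most its mean on $I_{n-1}$ plus its oscillations on $I_{n-1}$ and $I_n$. The mean, multiplied by $w_\lambda$, is at most $\int_{I_{n-1}}\|P_\lambda p\|^2$. For $n=0$ use the value at time zero. This proves \eqref{m2}.
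\end{proof}

Finally, put
\[
\|F\|_\flat=\sup\Big\{\int_0^T|\la F,\phi\ra|:\ \sup_t\|\phi\|^2+\int_0^T|A\phi|^2\le1\Big\}.
\]

\begin{lemma}\label{weak}
Let $\kappa'\in[\frac12,1]$ and $X(p),X(v)\le K$. Let $X(y),X(z)<\infty$, $F\in L^2(0,T;V')$, and
\[
y'+\kappa'\nu Ay+\kappa'B(p,y+z)+\kappa'B(y+z,v)=F,\qquad y(0)=0 .
\]
Then $\|y\|_{L^2H}\le C_K(\|z\|_{L^2H}+\|F\|_\flat)$.
\end{lemma}

\begin{proof}
Test with $\phi=A^{-1}y$ and put $h=|p|_{L^4}+|v|_{L^4}$. The nonlinear terms are at most
\[
Ch\,|y+z|\,|\nabla'\phi|_{L^4}\le Ch\,(|y|+|z|)\,|y|^{1/2}\|\phi\|^{1/2}\le\tfrac\nu4|y|^2+|z|^2+Ch^4\|\phi\|^2 .
\]
As $\int h^4\le CK^4$, Gronwall's lemma shows that $m^2=\sup\|\phi\|^2+\int|A\phi|^2$ satisfies $m^2\le C_K(\|z\|^2_{L^2H}+m\|F\|_\flat)$.
\end{proof}

\section{Stochastic NSE on thin spherical domains}\label{s5}

Let $\mathsf U$ be a separable Hilbert space, of finite or infinite dimension. The data $u_0\in H_\eps$, $f\in L^2(0,T;V_\eps')$ and $G\in L^2(0,T;{\rm HS}(\mathsf U,H_\eps))$ are deterministic.

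\begin{definition}\label{def}
A \emph{solution} of \eqref{shell} consists of a stochastic basis, a cylindrical Wiener process $W$ on $\mathsf U$, and an adapted, weakly continuous $H_\eps$-valued process $u$ with $\E X(u)^2<\infty$, with the following two properties. For $w\in V_\eps$, almost surely for all $t$,
\[
(u(t),w)+\int_0^t\big[\nu a_\eps(u,w)+b_\eps(u,u,w)\big]=(u_0,w)+\int_0^t\la f,w\ra+\int_0^t(w,G\,dW).
\]
Almost surely, for $s=0$ and almost every $s>0$, and for all $t\in[s,T]$,
\begin{equation}\label{EI}
|u(t)|^2+2\nu\int_s^t\|u\|^2\le|u(s)|^2+\int_s^t\big(2\la f,u\ra+|G|^2\big)+2\int_s^t(u,G\,dW).
\end{equation}
We call these times $s$ \emph{admissible}.
\end{definition}

\begin{remark}
These are the martingale solutions of Leray type produced by the Galerkin method; compare \cite{FG,FR}. The approximations satisfy \eqref{EI} with equality. They converge strongly in $L^2(0,T;H_\eps)$, hence in $H_\eps$ at almost every time along a subsequence, and this yields \eqref{EI}. The estimates of \cite{BDL} also rest on \eqref{EI}, with $s=0$. Uniqueness is not assumed.
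\end{remark}

\begin{assumption}\label{ass}
For some $E\ge1$,
\[
|u_0|^2+\int_0^T\big(|f|_{V_\eps'}^2+|MG|^2\big)\le E .
\]
\end{assumption}

We write $\alpha=Mu$, $\beta=Nu$, and
\[
\sigma=\operatorname*{ess\,sup}_t|NG(t)|,\qquad\eta=\eps^2\sigma^2L,\qquad d^2=|Nu_0|^2+\int_0^T|Nf|_{V_\eps'}^2\le CE .
\]
On the same stochastic basis, let $v$ be the pathwise unique solution of
\begin{equation}\label{sphere}
dv+[\nu Av+B(v)]\,dt=Mf\,dt+MG\,dW,\qquad v(0)=Mu_0 .
\end{equation}
It has continuous paths in $H$, and $\E X(v)^q\le C(q,E)$ for all $q<\infty$. This is the standard two-dimensional theory; see \cite{BGL,LR}.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold and let $\gamma\in(0,1)$. There are $C,\eps_0,\eta_0>0$, depending only on $\nu,T,E,\gamma$, such that every solution of \eqref{shell} with $\eps\le\eps_0$ has the following properties.

{\rm(a)} If $\eta\le\eta_0$, then with probability at least $1-\gamma$,
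\begin{align}
\|\alpha-v\|_{L^2H}&\le C\big(\eps+\eta/\sqrt L\big),&\|\beta\|_{L^2H}&\le C\big(\eps+\sqrt{\eta/L}\big),\label{r1}\\
\|\alpha-v\|_{L^\infty H}&\le C(\eps+\eta+d^2),&\|\beta\|_{L^\infty H}&\le C(\eps+\sqrt\eta+d).\label{r2}
\end{align}

{\rm(b)} If instead $\int_0^T|NG|^2\le E$, then $\|\alpha-v\|_{L^2H}+\|\beta\|_{L^2H}\le C\eps$ with probability at least $1-\gamma$. Here \eqref{EI} is needed only for $s=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $u_\eps$ be solutions whose data satisfy Assumption~\ref{ass} with a fixed $E$. Assume that $Mu_0^\eps\rightharpoonup\bar u_0$ in $H$ and $Mf_\eps\rightharpoonup\bar f$ in $L^2(0,T;V')$. Assume that $(MG_\eps-\bar G)^*\phi\to0$ in $L^2(0,T;\mathsf U)$ for every $\phi\in H$. Let $\bar v$ solve the equation on the sphere with data $(\bar u_0,\bar f,\bar G)$ and the Wiener process of $u_\eps$.

If $\eta_\eps\to0$, then $\|Mu_\eps-\bar v\|_{L^2H}+\|Nu_\eps\|_{L^2H}\to0$ in probability. If $\int_0^T|NG_\eps|^2$ is bounded, the same holds in $L^q(\Omega)$ for every $q<\infty$.
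\end{corollary}

The assumptions of \cite{BDL}, with time integrability exponent $p>2$ (the proof there uses $p=4$), imply those of the last assertion by Vitali's theorem.

\subsection{Estimates}
In the rest of this section $C$ may also depend on $E$ and $\gamma$. Put $\theta_0=\eta+\eps^2$. By Lemma~\ref{split}, with $g=g_\beta$,
\begin{equation}\label{alpha}
d\alpha+\big[\kappa\nu A\alpha+\kappa B(\alpha)+D(\alpha,g)+\nu Ag+S(\beta)\big]dt=Mf\,dt+MG\,dW .
\end{equation}
By \eqref{gb}--\eqref{D1}, the drift belongs to $L^2(0,T;V')$ almost surely. After localisation, It\^o's formula in the triple $V\subset H\subset V'$ \cite[Theorem 4.2.5]{LR} applies. Thus $\alpha$ is continuous in $H$ and satisfies the energy \emph{equality}.

\begin{lemma}\label{beta}
Let $\eta\le1$. With probability at least $1-C\eps$, for all admissible $s$ and all $t\ge s$,
\begin{multline}\label{bE}
|\beta(t)|^2+\nu\int_s^t\|\beta\|^2+2\int_s^tb_\eps(\beta,R\alpha,\beta)\\
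\le|\beta(s)|^2+C\int_s^t\big(|Nf|^2_{V_\eps'}+\eps^2(1+|\alpha|^2)\|\alpha\|^2\big)+C\theta_0\Big(1+\frac{t-s}\ell\Big).
\end{multline}
\end{lemma}

\begin{proof}
Subtract the energy equality of $\alpha$ from \eqref{EI}. With $m_t=2\int_0^t(\beta,NG\,dW)$ we obtain
\begin{multline*}
|\beta(t)|^2+2\int_s^t\big(\nu\|\beta\|^2+b_\eps(\beta,R\alpha,\beta)\big)\\
\le|\beta(s)|^2+\int_s^t\big(2\la Nf,\beta\ra+2\la D(\alpha,g)-\nu Ag,\alpha\ra+|NG|^2\big)+m_t-m_s .
\end{multline*}
We have $|NG|^2\le\theta_0/\ell$. By \eqref{gb}, \eqref{D2} and Young's inequality, it remains to prove that
\begin{equation}\label{mart}
m_t-m_s\le\frac\nu2\int_s^t\|\beta\|^2+\frac{4\theta_0}\nu\qquad\text{for all }s\le t
\end{equation}
with the stated probability.

Let $\mu=\nu L/\theta_0$ and $\Theta=m-\mu\la m\ra$. By \eqref{poin}, $\mu\,d\la m\ra\le\frac\nu2\|\beta\|^2dt$. Let $\tau_k$ be the first time at which $\Theta\le-k/\mu$, for $k\ge0$. If $\tau_k\le s<\tau_{k+1}$, then $\Theta_s\ge\Theta_{\tau_k}-1/\mu$, and $1/\mu\le\theta_0/\nu$. So a failure of \eqref{mart} implies $\sup_{t\ge\tau_k}(\Theta_t-\Theta_{\tau_k})>3\theta_0/\nu$ for some $k$ with $\tau_k\le T$.

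Since $e^{2\mu\Theta}$ is a supermartingale, this has conditional probability at most $e^{-6L}=\eps^6$ given the past at $\tau_k$. Moreover,
\[
\sum_k\bP(\tau_k\le T)\le1+\mu\,\E\sup(-\Theta)\le C\big(1+\mu^2\E\la m\ra_T\big)\le C\eps^{-5}.
\]
In the last step we used $\mu\le\nu L\eps^{-2}$ and the bound $\E\int\|\beta\|^2\le C\eps^{-2}$, which follows from \eqref{EI}.
\end{proof}

\begin{lemma}\label{vZ}
$\E Z_T(v)^2\le C$, uniformly in $\eps$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $|P_\lambda v|^2$ and use \eqref{m2}. The finite variation parts contribute at most
\[
C\,\E\int_0^T\big(|\nu Av+B(v)-Mf|_{V'}\|v\|+|MG|^2\big)\le C .
\]
By the Burkholder--Davis--Gundy inequality, the martingale parts contribute at most
\[
C\,\E\sum_{\lambda,n}w_\lambda\sup_{I_n}|P_\lambda v|\Big(\int_{I_n}|P_\lambda MG|^2\Big)^{1/2}\le C\big(\E Z_T(v)^2\big)^{1/2}.
\]
The sum defining $Z_T(v)$ has finitely many terms, so this quantity is finite and can be absorbed.
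\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We first prove (a). By the last two lemmas, for small $\eps$ there is an event of probability at least $1-\gamma$ on which \eqref{bE} holds and $X(v)+Z_T(v)\le C$. We argue pathwise on this event.

We shall choose a large $K$, then a large $\Lambda$, and then small $\eps_0,\eta_0$. Put
\[
\theta=\Lambda\theta_0,\qquad\theta_1=\theta+\eps .
\]
In Steps 1--4, constants $C$ do not depend on $K$, and neither $C$ nor $C_K$ depends on $\Lambda$.

\smallskip\noindent\textbf{Step 1. Splitting.}
Call $t\in[n\ell,(n+1)\ell)$ \emph{good} if
\[
\sup_{[n\ell,t]}|\beta|^2+\int_{n\ell}^t\|\beta\|^2\le\theta,
\]
and \emph{bad} otherwise. Let $1_\bd$ be the indicator of the bad times, $\beta^\bd=1_\bd\beta$, and $\beta^\gd=\beta-\beta^\bd$. Then $\|\beta^\gd\|_*\le C\sqrt\theta$. Let $Y$ solve \eqref{Yeq} with $\beta^\gd$, so that $\|Y\|_*\le C\theta_1\le1$.

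Put $y=\alpha-v-Y$ and $p=v+y$. The noise cancels, so $y'\in L^2(0,T;V')$, $y(0)=0$, and
\begin{gather}
y'+\kappa\nu Ay+\kappa B(p,y)+\kappa B(y,v)+S(\beta^\bd)=F_1+F_2,\label{yeq}\\
F_1=-\kappa B(p,Y)-\kappa B(Y,p),\qquad F_2=-D(p+1_\bd Y,g)-\nu1_\bd Ag+(1-\kappa)\big(\nu Av+B(v)\big).\notag
\end{gather}
Let $t_*$ be the largest time in $[0,T]$ with $X_{t_*}(y)^2\le K$. We shall show that $X_{t_*}(y)^2\le K/2$, so that $t_*=T$ by continuity. Until then, all windows and time integrals are cut at $t_*$.

\smallskip\noindent\textbf{Step 2. There are few bad windows.}
Since $\alpha=v+Y+y$, we have $|\alpha|^2\le C_K$ and $\int_{I_n}\|\alpha\|^2\le C_K$. Put
\[
x_n=\sup_{I_n}|\beta|^2+\int_{I_n}\|\beta\|^2,\qquad q_n=\int_{I_n}|Nf|_{V_\eps'}^2,\qquad x_{-1}=0,\quad q_{-1}=|Nu_0|^2 .
\]
By \eqref{poin}, the mean of $|\beta|^2$ over a full window $I_{n-1}$ is at most $x_{n-1}/(\pi^2L)$. Hence
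\begin{equation}\label{start}
|\beta(s)|^2\le x_{n-1}/L\quad\text{for some admissible }s\in I_{n-1}.
\end{equation}
Start \eqref{bE} at this time, or at $0$ if $n=0$. By \eqref{Sb},
\[
2|b_\eps(\beta,R\alpha,\beta)|\le\tfrac\nu2\|\beta\|^2+C\|\alpha\|^2|\beta|^2 .
\]
Gronwall's lemma gives $x_n\le C_K(x_{n-1}/L+\theta_0+q_{n-1}+q_n)$. Once $L\ge2C_K$, iteration yields numbers $e_n\ge0$ and a constant $C_1=C_1(K)$ with
\begin{equation}\label{xn}
x_n\le C_1(\theta_0+e_n),\qquad\sum_ne_n\le d^2 .
\end{equation}
Call $I_n$ \emph{bad} if $x_n>\theta$. Every bad time lies in a bad window. Take $\Lambda\ge2C_1$. Then $x_n\le2C_1e_n$ on bad windows, so their number $k$ satisfies
\begin{equation}\label{few}
k\theta\le\sum_{\rm bad}x_n\le C_Kd^2 .
\end{equation}

\smallskip\noindent\textbf{Step 3. The error terms.}
By \eqref{gb} and \eqref{few},
\[
\int|g|_{L^4}^4\le C\eps^4\sum_nx_n^2\le C_K\eps^4(\theta^2/\ell+1),\qquad\int1_\bd|g|_{H^1}^2\le C_K\eps^2 .
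\]
The fourth root of the first bound is at most $C_K(\eps+\theta/\sqrt L)$. Since $\theta\ge\eps^2$, we also have
\[
X_{t_*}(1_\bd Y)^2\le1+Ck\theta_1^2\le C_K .
\]
Therefore \eqref{D2} and \eqref{m1} give, for every $\phi$,
\begin{equation}\label{F}
\begin{aligned}
\int|\la F_2,\phi\ra|&\le C_K\big(\eps+\theta/\sqrt L\big)X_{t_*}(\phi),\\
\int|\la F_1,\phi\ra|&\le C_K\theta_1\big(1+Z_{t_*}(y)\big)X_{t_*}(\phi).
\end{aligned}
\end{equation}
To bound $Z_{t_*}(y)$, note that $\sum_\lambda|\la y',P_\lambda y\ra|=\la y',\phi\ra$ for $\phi=\sum_\lambda\pm P_\lambda y$, with suitable time dependent signs. This field satisfies $X_{t_*}(\phi)=X_{t_*}(y)$. By \eqref{Sb} and \eqref{few},
\begin{equation}\label{Sbad}
\int|S(\beta^\bd)|_{V'}^2\le C\sum_{\rm bad}x_n^2\le C_Kd^4 .
\end{equation}
Now \eqref{m2}, \eqref{yeq} and \eqref{F} give $Z_{t_*}(y)^2\le C_K(1+Z_{t_*}(y))$. Thus $Z_{t_*}(y)\le C_K$. Testing \eqref{yeq} with $y$, we obtain for $t\le t_*$
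\begin{equation}\label{yE}
|y(t)|^2+\kappa\nu\int_0^t\|y\|^2\le C\int_0^t\|v\|^2|y|^2+2\int_0^tb_\eps(\beta^\bd,Ry,\beta^\bd)+C_K\theta_1X_{t_*}(y).
\end{equation}

\smallskip\noindent\textbf{Step 4. Cancellation of the energy exchange.}
Consider the maximal strings of consecutive bad windows. A string that does not start at $0$ is preceded by a full window with $x_n\le\theta$. We extend it to the left, to the time given by \eqref{start}.

We obtain non-overlapping intervals whose union $J$ contains all bad times and is covered by at most $2k$ windows. The values of $|\beta|^2$ at their left endpoints sum to at most $d^2+k\theta/L$. Put $J_t=J\cap[0,t]$. Summing \eqref{bE} over these intervals, cut at $t$, and using \eqref{few}, we get
\begin{equation}\label{JE}
1_J(t)|\beta(t)|^2+\nu\int_{J_t}\|\beta\|^2+2\int_{J_t}b_\eps(\beta,R\alpha,\beta)\le C+C_K(\Lambda^{-1}+L^{-1}).
\end{equation}
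Decompose
\[
b_\eps(\beta,R\alpha,\beta)=b_\eps(\beta^\bd,Ry,\beta^\bd)+b_\eps(\beta^\gd,Ry,\beta^\gd)+b_\eps(\beta,RY,\beta)+b_\eps(\beta,Rv,\beta).
\]
When \eqref{yE} and \eqref{JE} are added, the first term cancels. By \eqref{Sb} and \eqref{few}, the next two satisfy
\begin{align*}
\int_J|b_\eps(\beta^\gd,Ry,\beta^\gd)|&\le C\theta\sqrt{2kK}\le C_K\sqrt\theta,\\
\int_J|b_\eps(\beta,RY,\beta)|&\le C\theta_1\Big(k\theta+\sum_{\rm bad}x_n\Big)\le C_K\theta_1 .
\end{align*}
The last satisfies $2|b_\eps(\beta,Rv,\beta)|\le\nu\|\beta\|^2+C\|v\|^2|\beta|^2$. So $\mathcal E=|y|^2+1_J|\beta|^2$ obeys
\[
\mathcal E(t)+\kappa\nu\int_0^t\|y\|^2\le C\int_0^t\|v\|^2\mathcal E+C+C_K\big(\Lambda^{-1}+L^{-1}+\sqrt\theta+\theta_1\big).
\]
Given $K$, choose $\Lambda$ and then $\eps_0,\eta_0$ so that the last term is at most $1$. Gronwall's lemma gives $X_{t_*}(y)^2\le C_2$, with $C_2$ independent of $K$. We take $K=2C_2$ and conclude that $t_*=T$.

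\smallskip\noindent\textbf{Step 5. The rates.}
Now $K$ and $\Lambda$ are fixed, so $\theta\le C(\eta+\eps^2)$. The bounds on $\beta$ follow from \eqref{xn} and $\int|\beta|^2\le\eps^2\sum_nx_n$.

In \eqref{yE}, estimate the exchange term by Young's inequality and \eqref{Sbad}. Gronwall's lemma gives $X(y)\le C(\theta_1+d^2)$. Together with the bound on $Y$, this completes \eqref{r2}.

For \eqref{r1} we apply Lemma~\ref{weak} to \eqref{yeq}, with $z=0$. By \eqref{Sb}, \eqref{poin} and \eqref{few},
\[
\|S(\beta^\bd)\|_\flat\le C\int1_\bd|\beta|\|\beta\|\le C\eps .
\]
Next, $|\la F_1,\phi\ra|\le C|Y||p|_{L^4}|\nabla'\phi|_{L^4}$. So \eqref{L2star} gives $\|F_1\|_\flat\le C\|Y\|_{L^2H}\le C\theta_1/\sqrt L$. The term $F_2$ is covered by \eqref{F}. Hence $\|y\|_{L^2H}+\|Y\|_{L^2H}\le C(\eps+\eta/\sqrt L)$, and (a) is proved.

\smallskip
For (b), the inequality \eqref{EI} with $s=0$ gives $X(u)+X(v)\le C$ with probability at least $1-\gamma$. On this event $\|\beta\|_{L^2H}\le C\eps$. Declare every time bad, so that $Y=0$, $F_1=0$ and $p=\alpha$ in \eqref{yeq}. By \eqref{gb}, \eqref{Sb} and \eqref{D2}, we have $\|S(\beta)\|_\flat+\|F_2\|_\flat\le C\eps$. Lemma~\ref{weak} finishes the proof.\qed

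\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main}, it suffices to compare $\bar v$ with the solution $v_\eps$ of \eqref{sphere}. Let $z_\eps$ solve the linear Stokes equation with data $(Mu_0^\eps-\bar u_0,\,Mf_\eps-\bar f,\,MG_\eps-\bar G)$. By the hypotheses and Duhamel's formula, each eigenmode of $z_\eps$ tends to zero in $L^2(\Omega\times(0,T))$. Since $\E X(z_\eps)^2\le C$, it follows that $\E\|z_\eps\|_{L^2H}^2\to0$.

Lemma~\ref{weak}, with $y=v_\eps-\bar v-z_\eps$ and $F=0$, gives $\|v_\eps-\bar v\|_{L^2H}\to0$ in probability. If $\int|NG_\eps|^2$ is bounded, then \eqref{EI} and the Burkholder--Davis--Gundy inequality bound all moments of $X(u_\eps)$. This gives convergence in $L^q(\Omega)$.
\end{proof}

\section{Optimality and noise of critical size}\label{s6}

All examples use at most one Brownian motion, and smooth time independent noise with $MG=0$. Let
\[
\chi(r)=\sqrt2\cos\big(\pi(r-1)/\eps\big),\qquad\omega=\pi^2\eps^{-2}.
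\]
For a smooth tangent field $\psi$, define $e=e_\psi\in NV_\eps$ by
\[
\wt e=\chi\psi-\frac1r\Big(\int_1^r\chi\Big)(\dv'\psi)\,x .
\]
Take $G\,dW=\varsigma e\,dW$ with $\varsigma>0$, and let $\zeta$ be the Ornstein--Uhlenbeck process
\[
d\zeta=-\nu\omega\zeta\,dt+\varsigma\,dW,\qquad\zeta(0)=0 .
\]

\begin{lemma}\label{OU}
Put $w=u-\zeta e$ and $K_\psi=|\psi|_{H^1}+|\psi|_{L^\infty}+\eps|\dv'\psi|_{C^1}$. For admissible $s$ and $t\ge s$,
\begin{equation}\label{wE}
|w(t)|^2+\nu\int_s^t\|w\|^2\le|w(s)|^2+C\int_s^t\big(K_\psi^2\zeta^2(1+|u|^2)+|f|_{V_\eps'}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $|w|^2=|u|^2-2\zeta(u,e)+\zeta^2|e|^2$. Use \eqref{EI} for the first term and It\^o's formula for the others. The stochastic integrals and the It\^o corrections cancel, leaving
\[
|w(t)|^2+2\nu\int_s^t\|w\|^2\le|w(s)|^2+2\int_s^t\Big(\la f,w\ra-\nu\zeta\big[a_\eps(e,w)-\omega(e,w)\big]+\zeta b_\eps(u,w,e)\Big).
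\]
We have $-\chi''=\omega\chi$, and $\chi'$ vanishes at both ends. By the polarised form of \eqref{curl} and by \eqref{poin}, the bracket is at most $CK_\psi\|w\|$ in absolute value. Also $|b_\eps(u,w,e)|\le CK_\psi|u|\|w\|$. Young's inequality gives \eqref{wE}.
\end{proof}

\begin{theorem}\label{sharp}
There are $c,\eta_1>0$ with the following properties for all small $\eps$.

{\rm(i)} For some $u_0$ with $|u_0|=1$ and $Nu_0=0$, and for $f=G=0$, every solution satisfies $\|\alpha-v\|_{L^2H}\ge c\eps$.

{\rm(ii)} Let $\eta=\eta_\eps\le\eta_1$ with $\eta_\eps/\eps^2\to\infty$. Let $u_0=f=0$. There is a noise with this value of $\eta$ and with $MG=0$, so that $v=0$, for which every solution satisfies
\[
\|\alpha\|_{L^2H}\ge\frac{c\eta}{\sqrt L},\quad\|\beta\|_{L^2H}\ge c\sqrt{\eta/L},\quad\|\alpha\|_{L^\infty H}\ge c\eta,\quad\|\beta\|_{L^\infty H}\ge c\sqrt\eta
\]
with probability at least $1/2$.
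\end{theorem}

Consequently, let a family $\sigma_\eps$ be given. Then $\|\alpha-v\|_{L^\infty H}\to0$ in probability for all data satisfying Assumption~\ref{ass}, $d\to0$ and $|NG|\le\sigma_\eps$ \emph{if and only if} $\eps^2\sigma_\eps^2\log(1/\eps)\to0$.

\begin{proof}
(i) Let $\psi$ be a rigid rotation with $|\psi|=1$, and let $u_0=R\psi$. Then $A\psi=2\psi$, $v=e^{-2\nu t}\psi$, and $\la B(\alpha),\psi\ra=0$. By \eqref{EI}, $X(u)\le C$ and $\|\beta\|_{L^2H}\le C\eps$. Test \eqref{alpha} with $\psi$. The terms containing $\beta$ or $g$ are bounded by $C(|\beta|^2+|g|+|g|\|\alpha\|)$, whose time integral is $O(\eps^2)$. Hence $(\alpha(t),\psi)=e^{-2\kappa\nu t}+O(\eps^2)$, which proves (i).

(ii) Let $\lambda=\varrho/\eps$, where $\varrho>0$ is a small constant chosen below. Until then, $C$ and $c$ do not depend on $\varrho$. Use normal coordinates $\xi=(\xi_1,\xi_2)$ about a point of $\bS$. Fix $\Psi\in C_c^\infty(\{|\xi|<1\})$ with $\int(\partial_1\Psi)^2>\int(\partial_2\Psi)^2$. Let $\psi$ be $\nabla^\perp[\Psi(\lambda\xi)]$, normalised so that $|\psi|=1$. Then $|e|=1$ and $K_\psi\le C\lambda$. We take $\varsigma^2=\eta/(\eps^2L)$.

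The process $\zeta$ is $\sqrt{\eta/L}$ times a fixed Ornstein--Uhlenbeck process evaluated at time $t/\eps^2$. Fix $0\le\varpi\in C_c^\infty(0,T)$, not identically zero. With probability tending to one,
\begin{equation}\label{gauss}
\sup\zeta^2\le C\eta,\qquad\int_0^T\zeta^2\le\frac{C\eta}L,\qquad\int_0^T\varpi\zeta^2\ge\frac{c\eta}L,\qquad\eps^{-2}\int_I\zeta^2\ge c\eta
\end{equation}
for some interval $I$ of length $\eps^2$. The first three are the usual Gaussian maximal bound and law of large numbers. For the last, divide $[0,T]$ into intervals $I$ of length $\eps^2$. Given the past, $\eps^{-2}\int_I\zeta$ is Gaussian with variance at least $c\eta/L$. It therefore exceeds a small multiple of $\sqrt\eta$ in absolute value with conditional probability at least $\eps$, and there are about $T\eps^{-2}$ intervals.

We work on the event, of probability at least $1/2$, where \eqref{gauss} and Theorem~\ref{main}(a) with $\gamma=1/4$ both hold. There $|u|\le1$ if $\eta_1$ is small. Since $\|w\|^2\ge\omega|Nw|^2=\omega(|w|^2-|\alpha|^2)$, the inequality \eqref{wE} gives
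\[
\|Nw\|_{L^\infty H}\le\|\alpha\|_{L^\infty H}+C\varrho\sqrt\eta\le C\varrho\sqrt\eta,\qquad\|Nw\|_{L^2H}\le C\varrho\sqrt{\eta/L}.
\]
Here we used \eqref{r2}, taking $\eta_1\le\varrho^2$ and $\eps$ small. As $\beta=\zeta e+Nw$, the two lower bounds on $\beta$ follow for small $\varrho$.

For smooth $\phi\in V$, equations \eqref{alpha} and \eqref{bR} and the bound \eqref{D1} give
\begin{equation}\label{test}
\Big|\frac d{dt}(\alpha,\phi)-\zeta^2b_\eps(e,R\phi,e)\Big|\le C|A\phi|(|\alpha|+\eps|\beta|)+C|\phi|_{W^{1,\infty}}\big(|\alpha||u|+|\zeta||Nw|+|Nw|^2\big).
\end{equation}
Let $\phi_0=\nabla^\perp(\xi_1\xi_2)$ near the origin. By \eqref{bR} and rescaling,
\[
b_\eps(e,R\phi_0,e)\longrightarrow\frac{\int((\partial_1\Psi)^2-(\partial_2\Psi)^2)}{\int|\nabla\Psi|^2}>0 .
\]
We use $\phi=\nabla^\perp(\xi_1\xi_2h(|\xi|))$ with two smooth functions $h$, both constant on $|\xi|\le1/\lambda$.

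First let $h$ be $\lambda^2$ times a standard cut-off at scale $1/\lambda$. Then $|\phi|\le C$, $|A\phi|+|\phi|_{W^{1,\infty}}\le C\lambda^2$, and $b_\eps(e,R\phi,e)\ge c\lambda^2$. Integrating \eqref{test} over $I$ gives
\[
c\varrho^2\eta\le C\|\alpha\|_{L^\infty H}+C\varrho^2\big(\eps\sqrt\eta+\varrho\eta\big).
\]

Next let $h=\log\lambda$ on $[0,1/\lambda]$ and $h=0$ on $[1,\infty)$, with $|h^{(j)}(t)|\le C_jt^{-j}$ for $j\ge1$. Then $|\phi|\le C$, $|A\phi|\le C\sqrt L$, $|\phi|_{W^{1,\infty}}\le CL$, and $b_\eps(e,R\phi,e)\ge cL$. Integrate \eqref{test} against $\varpi$. Since $\|u\|_{L^2H}\le C/\sqrt L$ by \eqref{r1}, we get
\[
c\eta\le C\sqrt L\,\|\alpha\|_{L^2H}+C\big(\eps\sqrt\eta+\varrho\eta\big).
\]
Now fix $\varrho$ small. Since $\eps=o(\sqrt\eta)$, the two lower bounds on $\alpha$ follow.
\end{proof}

For a tensor field $\Sigma$ on $\bS$, let $\la\dv'\Sigma,\phi\ra=-\int_\bS\Sigma:\nabla'\phi$ for $\phi\in V$.

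\begin{theorem}\label{crit}
Fix a smooth tangent field $\psi$, $v_0\in H$ and $f_0\in V'$. Take $u_0=Rv_0$, $f=f_0\circ M$, and $G\,dW=\eps^{-1}e_\psi\,dW$. Let $\bar v$ solve
\begin{equation}\label{limit}
\bar v'+\nu A\bar v+B(\bar v)+\frac1{2\pi^2\nu}\dv'(\psi\otimes\psi)=f_0,\qquad\bar v(0)=v_0 .
\end{equation}
For each $\gamma>0$ there is $C$, independent of $\eps$ and of the solution, such that $\|\alpha-\bar v\|_{L^2H}\le C\eps$ with probability at least $1-\gamma$.
\end{theorem}

\begin{proof}
Here $\varsigma=1/\eps$, so $\E\zeta^4\le C$. Put $m=(2\pi^2\nu)^{-1}$. By It\^o's formula,
\[
h(t):=\int_0^t(\zeta^2-m)=m\eps^2\Big(\frac2\eps\int_0^t\zeta\,dW-\zeta(t)^2\Big),
\]
and hence $\E h(t)^2\le C\eps^2$. With probability at least $1-\gamma$ we therefore have $\int\zeta^4\le C$ and $\int h^2\le C\eps^2$. On this event \eqref{wE} and Gronwall's lemma give $X(w)\le C$. Thus $X(\alpha)\le C$ and $\|Nw\|_{L^2H}\le C\eps$.

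Let $\Gamma=\dv'(\psi\otimes\psi)$, a smooth element of $H$. By \eqref{bR}, $|S(e)-\Gamma|_{V'}\le C\eps$. Since $\beta=\zeta e+Nw$,
\[
|S(\beta)-\zeta^2\Gamma|_{V'}\le C\big(\eps\zeta^2+|\zeta||Nw|+|Nw|\|w\|\big),
\]
and the time integral of the right side is $O(\eps)$. Also $g_\beta=\zeta g_e+g_{Nw}$, and $g_e=(\fint r^{-2}\chi)\psi=O(\eps)\psi$. By \eqref{gb} and \eqref{D2}, $\|D(\alpha,g)+\nu Ag\|_\flat\le C\eps$. Hence
\[
(\alpha-\bar v)'+\kappa\nu A(\alpha-\bar v)+\kappa B(\alpha)-\kappa B(\bar v)=-h'\Gamma+F,\qquad\|F\|_\flat\le C\eps .
\]
Let $z'+\kappa\nu Az=-h'\Gamma$ with $z(0)=0$. An integration by parts in Duhamel's formula gives $\|z\|_{L^2H}\le C\eps$. Apply Lemma~\ref{weak} to $y=\alpha-\bar v-z$.
\end{proof}

\begin{theorem}\label{false}
There are $\eps_n\to0$ and time independent data such that $|u_0^n|$ is bounded and
\[
Mu_0^n\rightharpoonup0,\qquad|f^n|_{V_{\eps_n}'}\to0,\qquad MG^n=0,\qquad\eps_n|G^n|\to0,
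\]
but $\bP(\|\alpha_n\|_{L^2H}\ge\sqrt T)\to1$ for any choice of solutions. Thus $\eta_\eps\to0$ cannot be replaced by $\eps\sup_t|NG_\eps|\to0$ in Corollary~\ref{cor}.
\end{theorem}

\begin{proof}
Take the planar fields $v,\Sigma,p$ of Lemma~\ref{plane} with $s=1/n$ and $n$ large, and write $v=\nabla^\perp\Psi$. In normal coordinates on $\bS$, put
\[
v_n=\nabla^\perp[\Psi(\xi/\rho)],\qquad\Sigma_n=\rho^{-2}\Sigma(\xi/\rho),\qquad p_n=\rho^{-2}p(\xi/\rho).
\]
The planar equation is invariant under this scaling, and the metric is Euclidean up to $O(|\xi|^2)$. So, for fixed $n$, these fields solve the stationary equation on the sphere with an error $O(\rho^{-1})$ supported in a ball of radius $O(\rho)$. This error is $O(\rho^{1/2})$ in $L^{4/3}\subset V'$. Choosing $\rho=\rho_n$ small, we get
\[
|\nu Av_n+B(v_n)+\dv'\Sigma_n|_{V'}\le1/n,\qquad|\Sigma_n|_{L^1}\le C/n,\qquad|v_n|^2\to\pi,\qquad v_n\rightharpoonup0 .
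\]

At each point, $2\pi^2\nu\Sigma_n$ is a multiple of the metric plus $\psi\otimes\psi$, where $\psi$ is a top eigenvector and $|\psi|^2$ is the gap between the two eigenvalues. Multiples of the metric do not contribute to $\dv'\Sigma_n\in V'$. Choose $\psi$ bounded and measurable, and approximate it in $L^4$ by a smooth tangent field $\psi_n$. Then $|\psi_n|^2\le C/n$, and $v_n$ is a stationary solution of \eqref{limit} with $\psi=\psi_n$ and a force $f_0^n$ satisfying $|f_0^n|_{V'}\le2/n$.

Apply Theorem~\ref{crit} with $v_0=v_n$. For $\eps_n$ small enough, $\|\alpha_n-v_n\|_{L^2H}\le1/n$ with probability at least $1-1/n$, and $\eps_n|G^n|\le|\psi_n|+1/n$. Since $|v_n|^2\to\pi$, the claim follows.
\end{proof}

\appendix
\section{A planar flow driven by a small stress}

The flow below is a truncated approximate Jeffery--Hamel flow. For the role of fields decaying like $|\xi|^{-1}$ in the plane, see \v Sver\'ak \cite{Sv} and Guillod \cite{Gu}.

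\begin{lemma}\label{plane}
For small $s>0$ there are a divergence free field $v$, a symmetric tensor $\Sigma$ and a function $p$ on $\mathbb R^2$, all smooth and compactly supported, such that
\[
-\nu\Delta v+\dv(v\otimes v+\Sigma)+\nabla p=0,\qquad|\Sigma|_{L^1}\le Cs,
\]
and $|v|_{L^2}^2\to\pi$ as $s\to0$.
\end{lemma}

\begin{proof}
Use polar coordinates $(r,\vartheta)$. Put $r_*=\exp(s^{-2})$ and
\[
F(\vartheta)=s\cos2\vartheta+\frac{s^2}{24\nu}\cos4\vartheta .
\]
Then $\nu F''+4\nu F+F^2=s^2/2+O(s^3)$.

Choose smooth functions $h_0,h_1$ of $r$ with $h_0=1$ and $h_1=\log r$ on $[1,r_*]$. Require that $h_0=0$ and $h_1$ is locally constant outside $[1/2,2r_*]$, and that $|h_i^{(j)}|\le C_jr^{-j}$ for $j\ge1$. Since $F$ has mean zero, the radial field $r^{-1}F(\vartheta)e_r$ has a stream function of size $O(s)$ depending only on $\vartheta$. Multiply it by $h_0$, and let $v$ be the resulting velocity. Then $|v|^2_{L^2}=s^{-2}\int_0^{2\pi}F^2+O(s^2)\to\pi$.

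Put $\Phi=\nu h_0F-s^2h_1/4$. The tensor $\operatorname{cof}\nabla^2\Phi$ is symmetric, divergence free and compactly supported. Define the trace free tensor $\Sigma$ and the function $p$ by
\[
\Sigma+pI=\nu(\nabla v+\nabla v^{\top})-v\otimes v-\operatorname{cof}\nabla^2\Phi .
\]
Taking the divergence gives the equation. For $1\le r\le r_*$, direct computation gives
\[
\Sigma_{r\vartheta}=r^{-2}(\nu F'-\nu F')=0,\qquad\Sigma_{rr}-\Sigma_{\vartheta\vartheta}=-r^{-2}\big(\nu F''+4\nu F+F^2-s^2/2\big)=O(s^3r^{-2}).
\]
On the two cut-off annuli, $|\Sigma|\le Csr^{-2}$. Hence $|\Sigma|_{L^1}\le C(s+s^3\log r_*)\le Cs$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} H. Brezis and T. Gallouet. Nonlinear Schr\"odinger evolution equations. Nonlinear Anal. 4 (1980), 677--681.
\bibitem{BDL} Z. Brze\'zniak, G. Dhariwal and Q. T. Le Gia. Stochastic Navier--Stokes equations on a thin spherical domain. Appl. Math. Optim. 84 (2021); arXiv:2002.08873.
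\bibitem{BDL2} Z. Brze\'zniak, G. Dhariwal and Q. T. Le Gia. Stochastic Navier--Stokes equations on a 3D thin domain. arXiv:2008.07394.
\bibitem{BGL} Z. Brze\'zniak, B. Goldys and Q. T. Le Gia. Random dynamical systems generated by stochastic Navier--Stokes equations on a rotating sphere. J. Math. Anal. Appl. 426 (2015), 505--545.
\bibitem{Ca} C. P. Calder\'on. Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$. Trans. Amer. Math. Soc. 318 (1990), 179--200.
\bibitem{CK1} I. Chueshov and S. Kuksin. Random kick-forced 3D Navier--Stokes equations in a thin domain. Arch. Ration. Mech. Anal. 188 (2008), 117--153.
\bibitem{CK2} I. Chueshov and S. Kuksin. Stochastic 3D Navier--Stokes equations in a thin domain and its $\alpha$-approximation. Physica D 237 (2008), 1352--1367.
\bibitem{DP} A. Debussche and U. Pappalettera. Second order perturbation theory of two-scale systems in fluid dynamics. arXiv:2206.07775.
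\bibitem{FG} F. Flandoli and D. Gatarek. Martingale and stationary solutions for stochastic Navier--Stokes equations. Probab. Theory Related Fields 102 (1995), 367--391.
\bibitem{FR} F. Flandoli and M. Romito. Markov selections for the 3D stochastic Navier--Stokes equations. Probab. Theory Related Fields 140 (2008), 407--458.
\bibitem{Gu} J. Guillod. Steady solutions of the Navier--Stokes equations in the plane. arXiv:1511.03938.
\bibitem{If} D. Iftimie. The 3D Navier--Stokes equations seen as a perturbation of the 2D Navier--Stokes equations. Bull. Soc. Math. France 127 (1999), 473--517.
\bibitem{LR} W. Liu and M. R\"ockner. Stochastic Partial Differential Equations: An Introduction. Springer, 2015.
\bibitem{M20} T.-H. Miura. Navier--Stokes equations in a curved thin domain, Part III: thin-film limit. Adv. Differential Equations 25 (2020), 457--626.
\bibitem{M25} T.-H. Miura. Difference estimate for weak solutions to the Navier--Stokes equations in a thin spherical shell and on the unit sphere. arXiv:2507.06630.
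\bibitem{RS} G. Raugel and G. R. Sell. Navier--Stokes equations on thin 3D domains. I. J. Amer. Math. Soc. 6 (1993), 503--568.
\bibitem{Sv} V. \v Sver\'ak. On Landau's solutions of the Navier--Stokes equations. J. Math. Sci. 179 (2011), 208--228.
\bibitem{TZ} R. Temam and M. Ziane. Navier--Stokes equations in thin spherical domains. Contemp. Math. 209 (1997), 281--314.
\end{thebibliography}
\end{document}
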